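\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{url}

\newcommand{\ph}[2]{{\left({#1}\right)}_{#2}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Theta function identities and a supercongruence]{Theta function identities and a supercongruence of Rodriguez-Villegas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid for every odd prime $p$, of the supercongruence modulo $p^3$ of Fuselier and McCarthy between a truncated $_4F_3$ series and the weight four newform of level $16$. The congruence is read off, term by term, from two identities of $q$-series which follow from Jacobi's formulas for theta functions.
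\end{abstract}

\maketitle


\section{Introduction}\label{sec_Intro}

Truncated hypergeometric series are often congruent to Fourier coefficients of modular forms. Congruences modulo a prime $p$ can be obtained by expanding one modular differential in two different local parameters, as Beukers \cite{Be} did for the Ap\'ery numbers. Congruences modulo higher powers of $p$, known as supercongruences, have usually needed more. The standard route compares the truncated series $p$-adically with a character sum, and then identifies the character sum by a trace formula or a modularity theorem \cite{AO, FM, Ki, LTYZ, Mc2}.

Fuselier and McCarthy \cite{FM} followed this route to prove a conjecture of Rodriguez-Villegas for the weight four newform of level $16$. Here we prove their theorem directly. We write a twist of the newform as an infinite sum of $q$-series, in such a way that the coefficient of $q^p$ in the $k$-th summand is congruent modulo $p^3$, up to a fixed sign, to the $k$-th term of the hypergeometric series. The only source of divisibility is that the operator $(q\,d/dq)^3$ multiplies the coefficient of $q^p$ by $p^3$. We use no character sums, $p$-adic gamma function, trace formula or earlier supercongruence.

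Section \ref{sec_Results} states the theorem and the three results from which it follows. Section \ref{sec_Prelim} collects classical facts on theta functions and twists. Section \ref{sec_Earlier} compares the argument with earlier work and records where its ingredients come from. The proofs are in Section \ref{sec_Proofs}, and Section \ref{sec_cr} notes two by-products.


\section{Statement of Results}\label{sec_Results}

Write $\ph{a}{k}:=a(a+1)\dotsm(a+k-1)$, with $\ph{a}{0}:=1$. The truncated series we consider are
\begin{equation*}
{_{4}F_3} \Biggl[ \begin{array}{cccc} a_1, & a_2, & a_3, & a_4 \\[2pt]
 & 1, & 1, & 1 \end{array}
\bigg| \; 1 \Biggr]_{m}
:=\sum_{k=0}^{m} \frac{\ph{a_1}{k}\ph{a_2}{k}\ph{a_3}{k}\ph{a_4}{k}}{k!^4}.
\end{equation*}
Congruences are taken in the ring of rational numbers with denominator prime to $p$. Throughout, $q=e^{2\pi i z}$, and $[q^n]\,g$ is the coefficient of $q^n$ in a power series $g$.

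Rodriguez-Villegas \cite{R} predicted fourteen congruences modulo $p^3$ between such series and newforms of weight four. The first to be settled involves
\begin{equation*}
f_1(z):=\eta(2z)^4\eta(4z)^4=\sum_{n=1}^{\infty}a(n)q^n=q-4q^3-2q^5+\dotsb,
\end{equation*}
where $\eta$ is Dedekind's function. This form spans $S_4(\Gamma_0(8))$, and Kilbourn \cite{Ki} showed that
\begin{equation}\label{for_Kilbourn}
{_{4}F_3} \Biggl[ \begin{array}{cccc} \frac12, & \frac12, & \frac12, & \frac12 \\[2pt]
 & 1, & 1, & 1 \end{array}
\bigg| \; 1 \Biggr]_{p-1} \equiv a(p) \pmod{p^3}
\end{equation}
for odd primes $p$. McCarthy \cite{Mc2} settled a second case. Our subject is the third.

\begin{theorem}[Fuselier, McCarthy \cite{FM}]\label{thm_Main}
Let $f_2(z)=\sum_{n\geq1}c(n)q^n$ be the unique newform in $S_4(\Gamma_0(16))$. For every odd prime $p$,
\begin{equation*}
{_{4}F_3} \Biggl[ \begin{array}{cccc} \frac12, & \frac12, & \frac14, & \frac34 \\[2pt]
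 & 1, & 1, & 1 \end{array}
\bigg| \; 1 \Biggr]_{p-1} \equiv c(p) \pmod{p^3}.
\end{equation*}
\end{theorem}

Put $h_k:=\ph{\frac12}{k}/k!=4^{-k}\binom{2k}{k}$, so that $\sum_{k\geq0}h_kx^k=(1-x)^{-1/2}$. From $\ph{2a}{2k}=4^k\ph{a}{k}\ph{a+\frac12}{k}$ we get $h_{2k}=\ph{\frac14}{k}\ph{\frac34}{k}/\bigl(\ph{\frac12}{k}k!\bigr)$. Hence the summand in Theorem \ref{thm_Main} is
\begin{equation}\label{for_Split}
\frac{\ph{\frac12}{k}^2\ph{\frac14}{k}\ph{\frac34}{k}}{k!^4}=h_{2k}\cdot h_k^3.
\end{equation}
We account for the two factors separately. Let $\psi=\left(\frac{-4}{\cdot}\right)$ be the nontrivial character modulo $4$, let $\sigma_3(n):=\sum_{d\mid n}d^3$, and let
\begin{equation*}
\theta_2:=\sum_{m\in\mathbb{Z}}q^{2(m+1/2)^2},\qquad
\theta_3:=\sum_{m\in\mathbb{Z}}q^{2m^2},\qquad
\theta_4:=\sum_{m\in\mathbb{Z}}(-1)^mq^{2m^2}
\end{equation*}
be the theta constants with nome $q^2$. Define
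\begin{align*}
E&:=\sum_{n=1}^{\infty}\psi(n)\sigma_3(n)q^n=q-28q^3+126q^5-\dotsb,\\
w&:=2\,\theta_2^2\theta_4^2/\theta_3^4=8\,(q-12q^3+78q^5-\dotsb).
\end{align*}
The factor $h_{2k}$ appears when $f_1/E$ is expanded in powers of $w$.

\begin{theorem}\label{thm_Expansion}
As power series in $q$,
\begin{equation*}
f_1=\sum_{k=0}^{\infty}h_{2k}\,E\,w^{2k}.
\end{equation*}
\end{theorem}

\noindent The factor $h_k^3$ appears when we extract the coefficient of $q^p$.

\begin{theorem}\label{thm_Coeff}
If $p$ is an odd prime and $0\leq k\leq p-1$, then
\begin{equation*}
[q^p]\,E\,w^{2k}\equiv\psi(p)\,h_k^3\pmod{p^3}.
\end{equation*}
\end{theorem}

\noindent Since $f_2$ is the twist of $f_1$ by $\psi$ (Lemma \ref{lem_Twist}), these two statements give Theorem \ref{thm_Main} at once. Theorem \ref{thm_Coeff} in turn follows by induction from the next identity, in which $D:=q\,\frac{d}{dq}$.

\begin{theorem}\label{thm_D3}
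For every integer $k\geq0$,
\begin{equation*}
D^3\left(\frac{w^{2k+1}}{8\,\theta_3^4}\right)=(2k+1)^3\,E\,w^{2k}-(2k+2)^3\,E\,w^{2k+2}.
\end{equation*}
\end{theorem}


\section{Preliminaries}\label{sec_Prelim}

\subsection{Theta Functions}
Set
\begin{equation*}
Z:=\theta_3^2,\qquad \kappa:=\theta_2^2/\theta_3^2,\qquad \kappa':=\theta_4^2/\theta_3^2,\qquad
\lambda:=\kappa^2,\qquad \mu:=1-2\lambda,
\end{equation*}
so that $w=2\kappa\kappa'$. As $\theta_2^2=4q\bigl(\sum_{m\geq0}q^{2m(m+1)}\bigr)^2$, we have
\begin{equation}\label{for_Integral}
Z^{\pm1},\ \kappa'\in1+q\,\mathbb{Z}[[q]],\qquad \kappa\in4q\,\mathbb{Z}[[q]],\qquad w\in8q\,\mathbb{Z}[[q]].
\end{equation}

For $0<q<1$, the number $\kappa$ is the elliptic modulus with nome $q^2$, and $\frac{\pi}{2}Z$ is the complete elliptic integral $K$. We use the following formulas of Jacobi (see \cite[Chapters 1--3]{BB} and \cite[Chapters XXI--XXII]{WW}):
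\begin{gather}
\kappa^2+\kappa'^2=1,\qquad \theta_2\theta_3\theta_4=2\eta(4z)^3,\qquad \theta_4=\eta(2z)^2/\eta(4z),\label{for_Products}\\
D\lambda=2\lambda(1-\lambda)Z^2,\qquad
\frac{d}{d\lambda}\left(\lambda(1-\lambda)\frac{dZ}{d\lambda}\right)=\frac{Z}{4}.\label{for_Legendre}
\end{gather}
The last of these is the hypergeometric equation for $Z={_2F_1}(\frac12,\frac12;1;\lambda)$, and the factor $2$ in $D\lambda$ is there because the nome is $q^2$. We also use the Fourier series of the elliptic function $\sd=\sn/\dn$ of modulus $\kappa$ \cite[(22.11.5)]{DLMF}. In our notation it reads
\begin{equation}\label{for_sd}
\sd u=\frac{8}{wZ}\sum_{d=1}^{\infty}\frac{\psi(d)\,q^d}{1+q^{2d}}\,\sin\frac{du}{Z},
\end{equation}
and it converges uniformly for complex $u$ near $0$. An identity between convergent power series which holds for $0<q<1$ also holds formally, and we use it in either sense.

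\begin{lemma}\label{lem_Forms}
We have $f_1=\frac18\,\kappa'\,wZ^4$ and $E=\frac18\,\mu\,wZ^4$.
\end{lemma}

\begin{proof}
By (\ref{for_Products}), $\kappa'wZ^4=2(\theta_2\theta_3\theta_4)^2\theta_4^2=8\eta(2z)^4\eta(4z)^4$, which is the first formula.

The expansions $\sn u=u-(1+\lambda)u^3/6+\dotsb$ and $\dn u=1-\lambda u^2/2+\dotsb$ give $\sd u=u-\mu u^3/6+\dotsb$. Comparing coefficients of $u^3$ in (\ref{for_sd}), we find
\begin{equation*}
\tfrac18\,\mu\,wZ^4=\sum_{d\geq1}\frac{\psi(d)\,d^3q^d}{1+q^{2d}}=\sum_{d,e\geq1}\psi(de)\,d^3q^{de}=E. \qedhere
\end{equation*}
\end{proof}

\subsection{The Quadratic Twist}
The following standard fact is also used in \cite{FM}. We include a proof for completeness.

\begin{lemma}\label{lem_Twist}
For all $n\geq 1$ we have $c(n)=\psi(n)a(n)$.
\end{lemma}

\begin{proof}
Twisting by a primitive quadratic character modulo $r$ maps $S_4(\Gamma_0(N))$ into $S_4(\Gamma_0(\operatorname{lcm}(N,r^2)))$ \cite[Proposition 3.64]{Sh}. Thus $g:=\sum\psi(n)a(n)q^n$ has level $16$. The Hecke operator $T_3$ multiplies $g$ by $\psi(3)a(3)=4$. It acts as $a(3)=-4$ on the old subspace, which is spanned by $f_1(z)$ and $f_1(2z)$. Since $T_3$ is self-adjoint, $g$ is orthogonal to the old subspace, and so is a multiple of $f_2$. Both forms have leading term $q$.
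\end{proof}


\section{Modular Parametrizations and Supercongruences}\label{sec_Earlier}

The results described in this section are not used in the proofs.

Theorem \ref{thm_Main} was first obtained for $p\equiv1\pmod4$ by Lennon (see \cite[\S2]{FM}). The proof for all odd $p$ in \cite{FM} has three stages. A congruence of McCarthy \cite{Mc1} replaces the truncated series by a sum of quotients of $p$-adic gamma values. Transformations derived from Greene's work \cite{G} and the Gross--Koblitz formula relate this sum to the one attached to (\ref{for_Kilbourn}). That sum is then evaluated by a theorem of Ahlgren and Ono \cite{AO}, which rests on the Eichler--Selberg trace formula. Later, Long, Tu, Yui and Zudilin \cite{LTYZ} proved all fourteen conjectures for $p>5$. They combine finite hypergeometric sums, $p$-adic perturbation and the modularity of rigid Calabi--Yau threefolds.

The closest argument to ours is that of Chen \cite{C}. It treats, for $p>3$ and without character sums, the four cases with parameters $\frac1d,\frac1d,1-\frac1d,1-\frac1d$. These include (\ref{for_Kilbourn}) but not Theorem \ref{thm_Main}. Chen matches two $p$-adic deformations of the Ap\'ery numbers and then computes a residue. On the modular side, the modulus $p^3$ comes from expressing a third order differential operator through $D^3$, and we use the same mechanism. Our operator is hypergeometric, so the resulting recurrence has two terms and is solved by inspection. No deformation or residue is needed.

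The other ingredients also have precedents. Theorem \ref{thm_D3} is an explicit case of Bol's identity \cite{Bol}, for the operator annihilating $\sum h_k^3x^k$. Working with forms of weight $k$ modulo the image of $D^{k-1}$ is standard in the theory of Atkin and Swinnerton-Dyer congruences; see Kazalicki and Scholl \cite{KS}. In level one, Zhang \cite{Z} relates the coefficients of $E_4/(j-c)$ to truncated $_3F_2$ series, which is similar in spirit to Theorem \ref{thm_Coeff}. Finally, (\ref{for_Split}) is one of the splittings of hypergeometric data used by Grove, Long, Rosen and Tu \cite{GLRT}, following an idea of Zagier. They construct $f_1$ and $f_2$ from it, and use formal group laws to identify the associated Galois representations.

What the present proof adds is the observation that the expansion in Theorem \ref{thm_Expansion} reduces, one term at a time, to the truncated series modulo $p^3$.


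\section{Proofs}\label{sec_Proofs}

We take the two identities first and the two congruences afterwards.

\begin{proof}[Proof of Theorem \ref{thm_Expansion}]
Since $\kappa^2+\kappa'^2=1$, we have $\mu=\kappa'^2-\kappa^2$ and $(\kappa'\pm\kappa)^2=1\pm w$. Both series $\kappa'\pm\kappa$ have constant term $1$. Therefore, by Lemma \ref{lem_Forms},
\begin{equation*}
\frac{f_1}{E}=\frac{\kappa'}{\mu}
=\frac12\left(\frac{1}{\kappa'-\kappa}+\frac{1}{\kappa'+\kappa}\right)
=\frac{(1-w)^{-1/2}+(1+w)^{-1/2}}{2}
=\sum_{k=0}^{\infty}h_{2k}w^{2k}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_D3}]
Consider the derivation $\delta:=Z^{-2}D$. By (\ref{for_Legendre}) it equals $2\lambda(1-\lambda)\frac{d}{d\lambda}$. Using $w^2=4\lambda(1-\lambda)=1-\mu^2$ and the second formula of (\ref{for_Legendre}), we get
\begin{equation}\label{for_delta}
\delta w=\mu w,\qquad \delta\mu=-w^2,\qquad \delta^2Z=rZ,\quad\text{where } r:=w^2/4.
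\end{equation}
Put $v:=\delta Z/Z$, so that $\delta v=r-v^2$. For any power series $y$, applying $D=Z^2\delta$ three times gives
\begin{align*}
D(y/Z^2)&=\delta y-2vy,\\
D^2(y/Z^2)&=Z^2\bigl(\delta^2y-2v\,\delta y-2(r-v^2)y\bigr),\\
D^3(y/Z^2)&=Z^4\bigl(\delta^3y-4r\,\delta y-2(\delta r)y\bigr).
\end{align*}
Now take $y=w^m$. By (\ref{for_delta}),
\begin{align*}
\delta y&=m\mu w^m,\\
\delta^2y&=m^2w^m-m(m+1)w^{m+2},\\
\delta^3y&=\mu\bigl(m^3w^m-m(m+1)(m+2)w^{m+2}\bigr),
\end{align*}
and $4r\,\delta y+2(\delta r)y=(m+1)\mu w^{m+2}$. As $m(m+2)+1=(m+1)^2$, it follows that
\begin{equation*}
D^3(w^m/Z^2)=\mu Z^4\bigl(m^3w^m-(m+1)^3w^{m+2}\bigr).
\end{equation*}
To finish, put $m=2k+1$ and use $\mu wZ^4=8E$ from Lemma \ref{lem_Forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Coeff}]
Let $b_k:=[q^p]\,Ew^{2k}\in\mathbb{Z}$. By (\ref{for_Integral}), the series $w^{2k+1}/(8\theta_3^4)$ has integer coefficients, and $D^3$ multiplies its coefficient of $q^p$ by $p^3$. So Theorem \ref{thm_D3} gives
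\begin{equation*}
(2k+2)^3\,b_{k+1}\equiv(2k+1)^3\,b_k\pmod{p^3}.
\end{equation*}
We also have $(2k+2)h_{k+1}=(2k+1)h_k$ and $h_0=1$. For $0\leq k\leq p-2$ the factor $2k+2$ is prime to $p$, so by induction $b_k\equiv b_0h_k^3\pmod{p^3}$ for $0\leq k\leq p-1$. Finally, $b_0=\psi(p)(1+p^3)\equiv\psi(p)\pmod{p^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
Take the coefficient of $q^p$ in Theorem \ref{thm_Expansion}. The terms with $k\geq p$ contribute nothing, because $Ew^{2k}=O(q^{2k+1})$. Each $h_{2k}$ lies in $\mathbb{Z}[\frac12]$, so Lemma \ref{lem_Twist} and Theorem \ref{thm_Coeff} give
\begin{equation*}
c(p)=\psi(p)\,a(p)=\psi(p)\sum_{k=0}^{p-1}h_{2k}\,[q^p]\,Ew^{2k}
\equiv\sum_{k=0}^{p-1}h_{2k}\,h_k^3\pmod{p^3}.
\end{equation*}
By (\ref{for_Split}), the last sum is the truncated series in the theorem.
\end{proof}


\section{Concluding Remarks}\label{sec_cr}

Kilbourn's congruence follows from Theorem \ref{thm_Coeff} in the same way. The substitution $q\mapsto iq$ multiplies $\theta_2^2$ by $i$, interchanges $\theta_3$ and $\theta_4$, and sends $f_1$ to $if_2$. Applied to $f_1=\frac14\theta_2^2\theta_3^2\theta_4^4$, it gives
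\begin{equation*}
f_2=\tfrac18\,wZ^4=\frac{E}{\sqrt{1-w^2}}=\sum_{k=0}^{\infty}h_k\,E\,w^{2k}.
\end{equation*}
Taking the coefficient of $q^p$ yields $a(p)=\psi(p)c(p)\equiv\sum_{k=0}^{p-1}h_k^4\pmod{p^3}$, which is (\ref{for_Kilbourn}).

When $k=\frac{p-1}{2}$, the coefficient in Theorem \ref{thm_Coeff} is the leading one, namely $8^{p-1}$. The theorem then says that $\binom{p-1}{(p-1)/2}^3\equiv\psi(p)\,64^{p-1}\pmod{p^3}$, which is the cube of Morley's congruence \cite{Mo}.

Both supercongruences depend on the quotient of the cusp form by $E$ being a hypergeometric series in $w^2$. We make no claim about the other twelve cases of Rodriguez-Villegas.


\end{document}
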